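\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\Tt{\mathrm{T}}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\KK{\mathcal{K}}
\def\Aa{\mathcal{A}}
\def\Pp{\mathcal{P}}
\def\eps{\varepsilon}
\def\tx{\mathbf{x}}
\def\ty{\mathbf{y}}
\def\tp{\mathbf{p}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\textbf{Weak KAM theory via random variables\\ for arbitrary cohomology classes and initial configurations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
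\medskip

We study the cell problem $H(M,c+\nabla U)=\lambda$ for infinitely many indistinguishable particles on the $d$-dimensional torus, where $c$ is any square-integrable random variable. We prove that it has a periodic solution for every Lagrangian in the class of Gomes and Nurbekyan if and only if $d=1$ or $c$ is injective on no set of positive measure. The discounted approximations converge uniformly for every such Lagrangian if and only if $d=1$ or $c$ takes countably many values. For constant $c$, we also characterize the configurations from which a calibrated curve starts for every Lagrangian.

\bigskip
\leftline{Keywords: weak KAM theory, cell problem, vanishing discount, calibrated curves}
\leftline{MSC2020 number: 37J51, 49L25, 49J27, 35R15}

\section{Introduction}

In this paper, we determine the range of validity of the weak KAM theorem for infinitely many identical particles on the torus $\Tt^d$. A configuration of such a system is a random variable $M\in L^2(I;\RR^d)$, where $I=[0,1]^d$ and $M(z)$ is the position of the particle $z$. The model example is the non-linear Vlasov equation.

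Gangbo and Tudorascu \cite{GT10} started the weak KAM theory of these systems with mechanical Lagrangians and $d=1$. They treated $d>1$ on the space of probability measures in \cite{GT14}. Bessi \cite{B} studied the Aubry set and minimal measures for $d=1$. Gomes and Nurbekyan \cite{GN} worked with random variables in every dimension and with general Lagrangians. For each $c\in\RR^d$, they solved the cell problem by extracting a subsequence of discounted value functions. They also showed that a calibrated curve starts at each differentiability point of the solution. More recently, Park \cite{P} and Bayraktar and Zitridis \cite{BZ} solved the cell problem for non-convex Hamiltonians, in connection with homogenization and with long-time behavior.

Three questions remain. The first concerns $c$. Every $c\in L^2(I;\RR^d)$ defines a closed one-form on $L^2(I;\RR^d)/L^2(I;\ZZ^d)$, and adding this form to the Lagrangian does not change the dynamics. Non-constant classes select motions in which different particles rotate differently: for free particles, the minimizing velocity of $z$ is $-c(z)$. To our knowledge, the cell problem has been solved only for constant $c$. In that case the discounted solutions are equi-Lipschitz on the compact space of laws of $M$. This argument is not available for general $c$.

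The second question is whether the whole discounted family converges, as it does in finite dimensions by the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}.

The third is whether a calibrated curve starts from every configuration. Shi and Yang \cite{SY} obtained this for $d=1$ under a weak semicontinuity assumption on the potential. On the other hand, control problems for random variables may lack minimizers when the optimal motion splits mass \cite{CLOS}.

We answer each question with a necessary and sufficient condition. We characterize:
\begin{itemize}
\item[i.] the classes $c$ for which the cell problem is always solvable;
\item[ii.] the classes $c$ for which the discounted solutions always converge uniformly;
\item[iii.] for constant $c$, the configurations from which calibrated curves and discounted minimizers always exist.
\end{itemize}

\subsection{Main results and the outline of the paper}

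Let $\lambda_0$ be the Lebesgue measure on $I$ and $\HH=L^2(I;\RR^d)$. Curves in $\HH$ are always locally absolutely continuous, with locally square-integrable speed. A function on $\HH$ is \emph{periodic} if it is invariant under translations by $L^2(I;\ZZ^d)$. A Lagrangian $L:\HH\times\HH\to\RR$ is \emph{admissible} if it satisfies the conditions of Subsection \ref{ss:assume}. Up to an additive constant, these are exactly the Lagrangians of \cite{GN}. For $c\in\HH$ and $\eps>0$, set
\[
L_c(M,N)=L(M,N)+\langle c,N\rangle,\qquad H(M,P)=\sup_N\{-\langle P,N\rangle-L(M,N)\},
\]
\begin{equation}\label{eq:disc}
V_\eps(M)=\inf_{\tx(0)=M}\int_0^\infty e^{-\eps t}L_c(\tx,\dot\tx)\,dt.
\end{equation}
A \emph{solution} of the cell problem is a continuous periodic viscosity solution of
\begin{equation}\label{eq:cell}
H(M,c+\nabla U(M))=\lambda
\end{equation}
for some $\lambda\in\RR$. We show in Section \ref{s:disc} that $\lambda$ must equal $\bar H(c)=-\lim_{\eps\to0}\eps V_\eps$ and that solutions are the fixed points of the Lax-Oleinik semigroup. A curve is \emph{calibrated} by $U$ if
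\[
U(\tx(t_1))=\int_{t_1}^{t_2}\big(L_c(\tx,\dot\tx)+\bar H(c)\big)\,ds+U(\tx(t_2))\qquad\text{whenever }t_1<t_2 .
\]

A map on $I$ is \emph{nowhere injective} if it is injective on no Borel set of positive measure. Constants are nowhere injective, and every probability law is the law of a nowhere injective map. Our main result is the following.

\begin{theorem}\label{th:cell}
For $c\in\HH$, the following are equivalent:
\begin{itemize}
\item[a)] the cell problem \eqref{eq:cell} has a solution for every admissible $L$;
\item[b)] $d=1$, or $c$ is nowhere injective.
\end{itemize}
In this case, there is a solution $U(M)$ that depends only on the joint law of $(M,c)$. Every solution is Lipschitz and semiconcave. Each of its differentiability points $M$ is the origin of a unique calibrated curve on $[0,\infty)$, namely the Euler-Lagrange trajectory with $\dot\tx(0)=-D_pH(M,c+\nabla U(M))$.
\end{theorem}

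Thus \cite[Theorem 1.2]{GN} extends to every $c\in\HH$ when $d=1$. When $d\geq2$, solutions exist for a representative of every law, but they can fail to exist for $c(z)=z$. The next result says when the discounted approximation produces the solution.

\begin{theorem}\label{th:conv}
If $d=1$, or if the law of $c$ is purely atomic, then for every admissible $L$ the whole family $V_\eps+\bar H(c)/\eps$ converges uniformly on $\HH$, as $\eps\to0$, to a solution of \eqref{eq:cell}. Hence so does $V_\eps-\inf V_\eps$. In all other cases, there is an admissible $L$ for which neither family converges uniformly along any sequence $\eps_n\to0$.
\end{theorem}

A \emph{d.c.\ hypersurface} is, in some orthonormal coordinates of $\RR^d$, the graph of a difference of two finite convex functions on $\RR^{d-1}$. For $d=1$, it is a point. We call $M\in\HH$ \emph{flexible} if there is no Borel set of positive measure that $M$ maps injectively into a d.c.\ hypersurface.

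\begin{theorem}\label{th:start}
Fix $c\in\RR^d$ and $\eps>0$. For $M\in\HH$, the following are equivalent:
\begin{itemize}
\item[a)] $M$ is flexible;
\item[b)] for every admissible $L$, the infimum in \eqref{eq:disc} is attained;
\item[c)] for every admissible $L$, every rearrangement-invariant solution of \eqref{eq:cell} has a calibrated curve on $[0,\infty)$ that starts at $M$.
\end{itemize}
\end{theorem}

Flexible configurations include the nowhere injective ones and those with an absolutely continuous law. For $d=1$, every configuration is flexible; in the setting of \cite{GT10}, this case also follows from that paper by monotone rearrangement. For $d\geq2$, calibrated curves can be missing even for an analytic pair potential (Remark \ref{rem:pair}).

Theorem \ref{th:cell} also extends the dynamical conclusions of \cite{GN}.

\begin{corollary}\label{cor}
Let $c$ be nowhere injective and $L$ admissible. Then some solution of \eqref{eq:cell} has calibrated curves defined on $\RR$. Moreover, $-\bar H(c)=\min\int L_c\,d\mathfrak m$, where $\mathfrak m$ ranges over the flow-invariant probability measures on the space of joint laws of $(M\bmod\ZZ^d,N,c)$.
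\end{corollary}

Sections \ref{s:prelim} and \ref{s:disc} contain the basic tools. Section \ref{s:exist} proves the positive parts of Theorems \ref{th:cell} and \ref{th:conv}, and Section \ref{s:non} proves the negative parts. The Lagrangians constructed there are not mechanical. Section \ref{s:start} proves Theorem \ref{th:start}.

\section{Preliminaries and main assumptions}\label{s:prelim}

\subsection{Random variables and their laws}

Let $\GG$ be the group of measure-preserving Borel automorphisms of $I$. We write $\bar M=M\bmod\ZZ^d$. We denote by $[M]$ the law of $\bar M$ and by $[M,X]$ the law of $(\bar M,X)$. For square-integrable $X,X'$, we use the standard identity (see \cite{GT14} and \cite[Lemma 5.23]{CD})
\begin{equation}\label{eq:W2}
\inf_{G\in\GG,\ Z\in L^2(I;\ZZ^d)}\|(M\circ G+Z,X\circ G)-(M',X')\|=W_2([M,X],[M',X']).
\end{equation}
In particular, a continuous function of $(M,X)$ that is periodic in $M$ and invariant under $\GG$ is a continuous function of $[M,X]$.

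\begin{lemma}\label{lem:real}
Let $E,E'$ be Polish spaces. Let $X:I\to E$ have law $\mu$, and let $\lambda^x$ be the conditional measures of $\lambda_0$ given $X=x$.
\begin{itemize}
\item[i)] If $X$ is injective on $A$, then for $\mu$-a.e.\ $x$ the measure $\lambda^x|_A$ is concentrated on at most one point.
\item[ii)] Let $B\subset E$ be Borel and $X$ nowhere injective on $X^{-1}(B)$. Let $\pi=\mu(dx)\pi_x(dy)$ be a law on $E\times E'$ such that $\pi_x$ is a Dirac mass for a.e.\ $x\notin B$. Then $\pi$ is the law of $(X,Y)$ for some $Y:I\to E'$.
\end{itemize}
\end{lemma}
\begin{proof}
Part i) holds because $\lambda^x$ is concentrated on $X^{-1}(x)$. For ii), identify $I$ with $[0,1]$. For each rational interval $J$, the map $X$ is injective on the Borel set
\[
\{z\in J\cap X^{-1}(B):\ \lambda^{X(z)}(\{z\})>\tfrac12\lambda^{X(z)}(J)\},
\]
so this set is null. Hence $\lambda^x$ has no atoms for a.e.\ $x\in B$, and $\xi(z)=\lambda^{X(z)}([0,z])$ is uniform under $\lambda^x$. Choose a Borel map $f$ such that $f(x,\cdot)$ pushes the Lebesgue measure to $\pi_x$. Put $Y=f(X,\xi)$ on $X^{-1}(B)$, and let $Y$ be the atom of $\pi_X$ elsewhere.
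\end{proof}

A function $f$ is \emph{$\kappa$-semiconcave} if it is locally bounded and $f-\kappa\|\cdot\|^2$ is concave. Such a function is continuous, and it is Fr\'echet differentiable on a dense set \cite{A}. Its superdifferential $D^+f(M)$ is non-empty, and each $P\in D^+f(M)$ satisfies
\begin{equation}\label{eq:sc}
f(M+h)\leq f(M)+\langle P,h\rangle+\kappa\|h\|^2 .
\end{equation}
The squared distance to any non-empty set is $1$-semiconcave. A function that is both semiconcave and semiconvex has a Lipschitz derivative.

\begin{lemma}\label{lem:sc}
If $f:\HH\to\RR$ is periodic and $\kappa$-semiconcave, then the components of each $P\in D^+f(M)$ satisfy $|P_i|\leq\kappa$ a.e. Hence $f$ is $\kappa\sqrt d$-Lipschitz and $\sup f-\inf f\leq\kappa d/2$.
\end{lemma}
\begin{proof}
Take $h=\pm\mathbf e_i1_A$ in \eqref{eq:sc} to get $|\int_AP_i|\leq\kappa\lambda_0(A)$. For the last claim, note that every point is within $\sqrt d/2$ of $L^2(I;\ZZ^d)$.
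\end{proof}

\subsection{Main assumptions}\label{ss:assume}

A $C^1$ function $L:\HH\times\HH\to\RR$ is \emph{admissible} if:
\begin{itemize}
\item[i)] $L(\cdot,N)$ is periodic;
\item[ii)] $L(M\circ G,N\circ G)=L(M,N)$ for all $G\in\GG$ (rearrangement invariance);
\item[iii)] there are $\gamma,K>0$ such that, for all $M,N,m,n\in\HH$,
\[
\gamma\|n\|^2-K\|m\|^2\leq L(M+m,N+n)-L(M,N)-DL(M,N)(m,n)\leq K\|m\|^2+K\|n\|^2.
\]
\end{itemize}
Then $DL$ is Lipschitz. By periodicity and Lemma \ref{lem:sc}, the maps $L(\cdot,0)$, $D_vL(\cdot,0)$ and $D_xL$ are bounded. So $\frac\gamma2\|N\|^2-C\leq L\leq C(1+\|N\|^2)$, and the remaining hypotheses of \cite{GN} hold after adding a constant to $L$.

The map $D_vL(M,\cdot)$ is strongly monotone. Therefore, for $\eps\geq0$, the Euler-Lagrange system
\begin{equation}\label{eq:flow}
\tp=-D_vL_c(\tx,\dot\tx),\qquad \dot\tp=\eps\tp-D_xL(\tx,\dot\tx),\qquad (\tx,\tp)(0)=(M,P)
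\end{equation}
is a globally Lipschitz ODE for $(\tx,\tp)$. We call $\tx$ the \emph{trajectory of $(M,P)$}. It depends continuously on $(\eps,M,P,c)$ and commutes with rearrangements of $(M,P,c)$ and integer translations of $M$.

Our main counterexample uses the following variant of Ilmanen's insertion lemma; compare \cite{FZ}.

\begin{lemma}\label{lem:insert}
Let $L_0$ satisfy i) and ii) and have a Lipschitz derivative. Let $\KK\subset\HH\times\HH$ be non-empty and invariant under the same symmetries. Suppose that $f\leq L_0+C\dist(\cdot,\KK)^2$ and that $f(M,\cdot)-2\gamma\|\cdot\|^2$ is convex for every $M$, where $\gamma>0$. Then there is an admissible $L$ with $L\geq f$ everywhere and $L\leq L_0$ on $\KK$.
\end{lemma}
\begin{proof}
Let $g=L_0+2C\dist(\cdot,\KK)^2$. For a large constant $B$, Taylor's formula and Young's inequality give
\[
g(M+m,N+n)\geq f(M,N+n)+\langle D_xL_0(M,N),m\rangle-\gamma\|n\|^2-B\|m\|^2 .
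\]
Define
\[
L(M,N)=\inf\sum_i\theta_i\big(g(M+m_i,N+n_i)+B\|m_i\|^2-\gamma\|n_i\|^2\big),
\]
over finite convex combinations with $\sum\theta_i(m_i,n_i)=0$. The convexity of $f$ gives $f\leq L\leq g$. The function $L$ satisfies i) and ii), and it is semiconcave because $g$ is. Finally, $L+B\|M\|^2-\gamma\|N\|^2$ is the convex envelope of $g+B\|M\|^2-\gamma\|N\|^2$. This gives the $C^1$ regularity and iii).
\end{proof}

\section{The discounted problem and the Lax-Oleinik semigroup}\label{s:disc}

Here $L$ is admissible and $c\in\HH$ is arbitrary. For a bounded periodic $f$, $\eps\geq0$ and $t>0$, set
\[
S^\eps_tf(M)=\inf_{\tx(0)=M}\Big\{\int_0^te^{-\eps s}L_c(\tx,\dot\tx)\,ds+e^{-\eps t}f(\tx(t))\Big\}.
\]
This function is bounded and periodic. The competitors $\tx(s)\pm(1-s/t)h$ show that it is $K(t+1/t)$-semiconcave. We put $\kappa=2K$.

\begin{proposition}\label{pr:basic}
There are constants $\bar H(c)$ and $C$ such that $|S^0_t0+t\bar H(c)|\leq C$ for all $t$, and $u_\eps:=V_\eps+\bar H(c)/\eps$ satisfies $|u_\eps|\leq C$ for all $\eps$. The number $\bar H(c)$ depends only on the law of $c$, and $V_\eps(M)$ is a continuous function of $[M,c]$.
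\end{proposition}
\begin{proof}
The function $t\mapsto\sup S^0_t0$ is subadditive and $t\mapsto\inf S^0_t0$ is superadditive. Both are $O(t)$. For $t\geq1$, they differ by at most $\kappa d/2$, by Lemma \ref{lem:sc}. Fekete's lemma gives $\bar H(c)$ and the first bound.

From now on, write
\[
\ell=L_c+\bar H(c),\qquad \Aa_\eps(\tx)=\int_0^\infty e^{-\eps t}\ell(\tx,\dot\tx)\,dt .
\]
If $A(t)=\int_0^t\ell(\tx,\dot\tx)$, then $\Aa_\eps(\tx)=\eps\int_0^\infty e^{-\eps t}A(t)\,dt$. Every increment of $A$ is at least $-C$, so $u_\eps\geq-C$. Given $M$ and $T$, choose a curve from $M$ with $A(T)\leq C+1$ that is constant after time $T$. Then $A\leq2C+1$ on $[0,T]$. Letting $T\to\infty$ gives $u_\eps\leq2C+1$.

As a function of $c$, the value $V_\eps(M)$ is concave and locally bounded, uniformly in $M$. As a function of $M$, it is $\kappa\sqrt d$-Lipschitz, because $V_\eps=S^\eps_1V_\eps$. So it is jointly continuous, and \eqref{eq:W2} applies. Finally, $\bar H(c)=-\lim\eps V_\eps(0)$.
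\end{proof}

Let $T^\eps_t$ be defined like $S^\eps_t$, with $\ell$ in place of $L_c$. An \emph{$\eps$-value function} is a bounded periodic $u$ with $u=T^\eps_tu$ for all $t>0$. Such a function is $\kappa$-semiconcave, and $u_\eps$ is an example. A curve on $[0,\infty)$ is \emph{calibrated} by $u$ if it attains $T^\eps_tu(\tx(0))$ for all $t$. We call $(M,P)$ \emph{optimal} if its trajectory is calibrated.

\begin{lemma}\label{lem:visc}
A continuous periodic $U$ solves \eqref{eq:cell} if and only if $\lambda=\bar H(c)$ and $U$ is a $0$-value function.
\end{lemma}
\begin{proof}
In both cases $U$ is Lipschitz. For a solution, this holds because coercivity bounds its superdifferentials \cite[Chapter 1, Theorem 7.3]{CLSW}. Then $w(t,M)=S^0_tU(M)$ is Lipschitz, since $D_xL$ is bounded and $L$ is superlinear. By dynamic programming, $w$ is a viscosity solution of $w_t+H(M,c+\nabla w)=0$, $w(0,\cdot)=U$. The Hamiltonian is Lipschitz on sets where $P$ is bounded, so this Cauchy problem has only one bounded Lipschitz solution on $[0,T]\times\HH$ \cite{CL}. Hence $U$ solves \eqref{eq:cell} exactly when $S^0_tU=U-\lambda t$ for all $t$. By Proposition \ref{pr:basic}, this forces $\lambda=\bar H(c)$.
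\end{proof}

The second part of the next statement is due to Gomes and Nurbekyan \cite{GN15,GN}. We include a short proof.

\begin{proposition}\label{pr:opt}
Let $u$ be an $\eps$-value function, $\eps\geq0$.
\begin{itemize}
\item[i)] If $(M,P)$ is optimal, then $P\in D^+u(M)$. In particular, $|P_i|\leq\kappa$ a.e.
\item[ii)] If $u$ is differentiable at $M$, then $(M,\nabla u(M))$ is optimal, and its trajectory is the only calibrated curve from $M$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $t$, and let $J(\ty)$ be the functional minimized in $T^\eps_tu$. For $\ty(0)=M$, put
\[
R_\ty(s)=P+e^{-\eps s}D_v\ell(\ty,\dot\ty)(s)-\int_0^se^{-\eps r}D_x\ell(\ty,\dot\ty)\,dr .
\]
If $h(t)=0$, then assumption iii) and an integration by parts give
\begin{equation}\label{eq:var}
u(M+h(0))\leq J(\ty+h)\leq J(\ty)+\langle P,h(0)\rangle+\int_0^t\langle R_\ty,\dot h\rangle\,ds+C\|\dot h\|^2_{L^2(0,t;\HH)} .
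\end{equation}
The trajectory $\tx$ of $(M,P)$ has $R_\tx=0$. This proves i).

For ii), let $P=\nabla u(M)$, and let $\ty_n$ be any minimizing sequence. Take $\dot h=-\eta R_{\ty_n}/\|R_{\ty_n}\|_{L^2}$ in \eqref{eq:var}. We get $\eta\|R_{\ty_n}\|_{L^2}\leq J(\ty_n)-u(M)+o(\eta)$, uniformly in $n$. So $R_{\ty_n}\to0$ in $L^2$. Strong monotonicity of $D_v\ell$ gives
\[
\|\dot\ty_n(s)-\dot\tx(s)\|\leq C\|R_{\ty_n}(s)\|+C\int_0^s\|\dot\ty_n-\dot\tx\|\,dr .
\]
By Gronwall's lemma, $\ty_n\to\tx$ in $H^1(0,t;\HH)$. Thus $\tx$ is the unique minimizer.
\end{proof}

These results prove the last two sentences of Theorem \ref{th:cell}.

\section{The cell problem: existence of solutions}\label{s:exist}

Let $\rho$ be the law of $c$. Let $\XX$ be the set of laws on $\Tt^d\times\RR^d$ with second marginal $\rho$. This set is $W_2$-compact. By Proposition \ref{pr:basic}, the $u_\eps$ are uniformly bounded continuous functions on $\XX$ that depend on $c$ only through $\rho$.

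\subsection{Nowhere injective classes}

The $u_\eps$ need not be equicontinuous on $\XX$. We therefore take a half-relaxed limit, in the sense of Barles and Perthame \cite{BP}.

\begin{proposition}\label{pr:relax}
If $c$ is nowhere injective, then
\[
U(M)=\liminf_{\eps\to0,\ m\to[M,c],\ m\in\XX}u_\eps(m)
\]
is a $0$-value function.
\end{proposition}
\begin{proof}
The function $U$ is bounded and periodic. Let $\tx$ be a curve on $[0,t]$. By \eqref{eq:W2}, there are $\eps_n\to0$ and $(X_n,c_n)\to(\tx(t),c)$, with $c_n$ of law $\rho$, such that $u_{\eps_n}([X_n,c_n])\to U(\tx(t))$. Use $\tx+X_n-\tx(t)$ as a competitor in the discounted problem with class $c_n$. In the limit, $U(\tx(0))\leq\int_0^t\ell(\tx,\dot\tx)+U(\tx(t))$. Thus $U\leq T^0_tU$.

Now fix $M$. By Lemma \ref{lem:real}, every element of $\XX$ has the form $[M',c]$. Since differentiability points are dense, we can choose $\eps_n\to0$ and $M_n$ such that
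\[
[M_n,c]\to[M,c],\qquad u_{\eps_n}(M_n)\to U(M),\qquad P_n=\nabla u_{\eps_n}(M_n)\ \text{exists}.
\]
The $P_n$ are bounded in $L^\infty$. So a subsequence of $[M_n,P_n,c]$ converges in $W_2$ to a law $\pi$.

Consider any $(M',P')$ with $[M',P',c]=\pi$, and let $\tx$ be its trajectory for $\eps=0$. The trajectory $\tx_n$ of $(M_n,P_n)$ is calibrated by $u_{\eps_n}$. By \eqref{eq:W2} and continuous dependence in \eqref{eq:flow}, the actions on $[0,t]$ converge and $[\tx_n(t),c]\to[\tx(t),c]$. Therefore
\begin{equation}\label{eq:super}
U(M)\geq\int_0^t\ell(\tx,\dot\tx)\,ds+U(\tx(t))\geq T^0_tU(M').
\end{equation}

Such an $M'$ can be found arbitrarily close to $M$. Indeed, partition $\Tt^d$ into finitely many small cubes, and let $q(x)$ be the cube containing $x$. The map $(q(\bar M),c)$ is nowhere injective. Lemma \ref{lem:real} then gives $(M',P')$ with $[M',P',c]=\pi$ and $q(\bar M')=q(\bar M)$. After an integer translation, $M'$ is uniformly close to $M$. Since $T^0_tU$ is semiconcave, hence continuous, \eqref{eq:super} yields $U(M)\geq T^0_tU(M)$.
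\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The system \eqref{eq:flow} with $\eps=0$ induces a continuous flow on the set of laws $[M,P,c]$, or equivalently of laws $[M,N,c]$. This set is closed by Lemma \ref{lem:real}. The function $U$ above is bounded and lower semicontinuous on it. For an invariant $\mathfrak m$, the non-negative quantity $\int_{-n}^n\ell(\tx,\dot\tx)\,ds+U(\tx(n))-U(\tx(-n))$ has mean $2n\int\ell\,d\mathfrak m$. Hence $\int\ell\,d\mathfrak m\geq0$, and in case of equality $\mathfrak m$-a.e.\ orbit is calibrated on $\RR$. By Proposition \ref{pr:opt}, an optimal orbit exists and stays in a compact set of laws. Any limit point of its time averages is invariant and satisfies $\int\ell\,d\mathfrak m=0$.
\end{proof}

\subsection{Dimension one and atomic classes}

On the circle, two particles that drift apart must meet, and at that moment they can exchange their futures. This is the crossing argument of Aubry-Mather theory \cite{AL}. Here it gives an estimate that is uniform in $\eps$.

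\begin{lemma}\label{lem:swap}
If $d=1$ and $G\in\GG$ is an involution, then $|u_\eps(M\circ G)-u_\eps(M)|\leq\frac12\|c\circ G-c\|_{L^1}$.
\end{lemma}
\begin{proof}
Let $\tx$ start at $M$ and have finite action. Represent it by a function $\tx(t,z)$ that is absolutely continuous in $t$ for a.e.\ $z$. Put
\[
g(t,z)=\tx(t,Gz)-\tx(t,z),\qquad \sigma(z)=\inf\{t\geq0:\ g(t,z)\in\ZZ\}\in[0,\infty].
\]
Then $\sigma\circ G=\sigma$. The curve $\ty(t,z)=\tx(t,z)+g(t\wedge\sigma(z),z)$ starts at $M\circ G$. Let $G_t\in\GG$ equal $G$ on $\{\sigma>t\}$ and the identity elsewhere. Then $\ty(t)-\tx(t)\circ G_t$ is integer-valued and $\dot\ty(t)=\dot\tx(t)\circ G_t$ for a.e.\ $t$. Hence $L(\ty,\dot\ty)=L(\tx,\dot\tx)$.

The function $\Delta_t=g(t\wedge\sigma,\cdot)-g(0,\cdot)$ satisfies $|\Delta_t|\leq1$ and $\Delta_t\circ G=-\Delta_t$. Therefore
\[
\Aa_\eps(\ty)-\Aa_\eps(\tx)=\eps\int_0^\infty e^{-\eps t}\langle c,\Delta_t\rangle\,dt=\frac\eps2\int_0^\infty e^{-\eps t}\langle c-c\circ G,\Delta_t\rangle\,dt\leq\frac12\|c\circ G-c\|_{L^1}.
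\]
Exchanging $M$ and $M\circ G$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:equi}
If $d=1$ or $\rho$ is purely atomic, then $\{u_\eps\}$ is equicontinuous on $\XX$.
\end{lemma}
\begin{proof}
The claim depends only on $\rho$, so we may take $c$ nowhere injective. Fix $\delta>0$. Let $\{J_k\}$ be the atoms of $\rho$ in the atomic case, and otherwise a partition of $\RR$ into intervals of length $\delta$. Discard the null ones. For $m\in\XX$, let $m^k$ be the conditional law of the position given that the second variable lies in $J_k$. Put
\[
D(m,m')^2=\sum_k\rho(J_k)\,W_2(m^k,m'^k)^2 .
\]
If $m_n\to m$ in $\XX$, then $m_n^k\to m^k$, because $1_{J_k}$ is an $L^1(\rho)$-limit of bounded continuous functions. So $D(m_n,m)\to0$. It suffices to show that
\begin{equation}\label{eq:equi}
|u_\eps(m)-u_\eps(m')|\leq\kappa\sqrt d\,D(m,m')+\delta .
\end{equation}

Write $m=[M,c]$ and $m'=[M',c]$. On each $c^{-1}(J_k)$, approximate $M$ and $M'$ by functions that are constant on the pieces of a finite partition into sets of equal measure. For such functions, an optimal coupling is given by a permutation of the pieces. Every finite permutation is a product of two involutions. Hence there are involutions $G_1,G_2\in\GG$, preserving each $c^{-1}(J_k)$, such that the distance from $M\circ G_1\circ G_2-M'$ to $L^2(I;\ZZ^d)$ exceeds $D(m,m')$ by as little as we like.

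In the atomic case, $c\circ G_i=c$, so composing with $G_i$ does not change $u_\eps$. Otherwise, it changes $u_\eps$ by at most $\delta/2$, by Lemma \ref{lem:swap}. Lemma \ref{lem:sc} now gives \eqref{eq:equi}.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{th:conv}]
By Lemma \ref{lem:equi}, the family $\{u_\eps\}$ is relatively compact in $C(\XX)$. Since $\ell$ is bounded below, $T^\eps_tf\to T^0_tf$ pointwise for bounded $f$. The operators $T^\eps_t$ are also non-expansive. So every limit point $U$, as $\eps\to0$, is a $0$-value function.

To show that $U$ is unique, we adapt the argument of \cite{DFIZ}. A $\beta$-value function $f$ satisfies $\frac d{dt}f(\tx)\geq\beta f(\tx)-\ell(\tx,\dot\tx)$ a.e.\ along every curve. Writing $\langle f\rangle=\eps\int_0^\infty e^{-\eps t}f(\tx(t))\,dt$, we obtain
\begin{equation}\label{eq:avg}
\Aa_\eps(\tx)\geq f(\tx(0))+(\beta/\eps-1)\langle f\rangle .
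\end{equation}
Let $0<\eps<\beta\leq1$, and choose $\tx$ from $M$ with $\Aa_\eps(\tx)\leq u_\eps(M)+\eps$. For $f=u_\beta$, inequality \eqref{eq:avg} gives $\langle u_\beta\rangle\leq C\eps/(\beta-\eps)$. For the $0$-value function $U$, it then gives
\[
u_\eps(M)+\eps\geq U(M)-\langle U\rangle\geq U(M)-\|U-u_\beta\|_\infty-\frac{C\eps}{\beta-\eps}.
\]
Let $\eps\to0$ along a sequence that defines another limit point $U'$. Then let $\beta\to0$ along a sequence that defines $U$. We get $U'\geq U$, and by symmetry $U'=U$.
\end{proof}

Together with Proposition \ref{pr:relax} and Lemma \ref{lem:visc}, this proves that b) implies a) in Theorem \ref{th:cell}, with a solution that depends only on $[M,c]$.

\section{The cell problem: non-existence of solutions}\label{s:non}

In this section, $d\geq2$ and $c$ is injective on a set $A$ of positive measure. We build a Lagrangian whose minimizing motion sorts particles by their values of $c$, with arbitrary precision. This motion divides each group equally among $k$ disjoint regions of space-time. Changing region has a cost, so along a calibrated curve the division stabilizes. In the limit, the level sets of $c$ must be divided equally, which is impossible.

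The construction draws on the channels of Hedlund \cite{He}, on the Lagrangians that Ma\~n\'e \cite{Ma} associates with a vector field, and on the classical horseshoe.

\subsection{Labels, tubes and prices}

\paragraph{Labels.} We call $a=-c$ the \emph{label}, and we use the same letter for its values. In this section, $\rho$ is the law of $a$, and $\lambda^a$ are the conditional measures. Choose $k$ such that $\Delta=\{a:\lambda^a(A)>1/k\}$ has positive $\rho$-measure. By Lemma \ref{lem:real},
\begin{equation}\label{eq:atom}
\lambda^a\text{ has an atom of mass greater than }1/k\text{ for a.e.\ }a\in\Delta .
\end{equation}
Since $\lambda_0$ has no atoms, neither has $\rho|_\Delta$. A constant vector can be moved from $c$ into $L$, so we may assume that $0$ is in the support of $\rho|_\Delta$. We can then fix $0<3r<R_0$ and $e_0\in\{\pm2\mathbf e_i\}$ such that
\[
A_0=\{a:\ 3r<|a|_\infty<R_0,\ e_0\cdot a=2|a|_\infty\}
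\]
has positive $\rho$-measure. Put $O=(-r,r)^d$, so that $\rho(O\cap\Delta)>0$, and let $T=4\|c\|/\rho(O)$.

Fix a countable dense subset of $\RR$ containing no atom of any marginal of $\rho$. Let $\mathcal B$ be the family of non-degenerate closed boxes in $O$ with endpoints in this set. For $B\in\mathcal B$, define
\[
\phi_B(a)=\max\{\dist_\infty(a,B),\,2|a|_\infty-2r\}-e_0\cdot a=\max_{e\in E}\,(a\cdot e-\tau_B(e)).
\]
Here $E=\{0,\pm\mathbf e_i,\pm2\mathbf e_i\}-e_0$ is the set of slopes of the affine pieces, so $|e|\leq4$ and $|\tau_B(e)|\leq2r$. We use three properties:
\begin{itemize}
\item $e=-e_0$ is a maximizer exactly when $a\in B$, and it is the only one in the interior of $B$;
\item $e=0$ is a maximizer when $a\in A_0$;
\item $\phi_B(a)$ does not depend on $B$ when $|a|_\infty\geq3r$.
\end{itemize}

\paragraph{Lines.} These will carry the particles with large labels. Let $R=4000d$. Choose points $o_n\in\Tt^d$, for $n\in\ZZ^d$, that depend only on $n$ modulo $2R+1$ and satisfy
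\[
o_n-o_{n'}\notin\RR(n-n')+\ZZ^d\qquad\text{whenever }0<|n-n'|\leq2R .
\]
These are finitely many conditions, and each excludes a closed null set because $d\geq2$. For an integer $S$ fixed below, let $E_\infty=S\ZZ^d\setminus\{0\}$. The \emph{line} $e=Sn\in E_\infty$ is the motion $\xi_e(t)=o_n+te$. Two lines with $|e-e'|\leq2RS$ stay uniformly apart. A line is \emph{slow} if $|e|\leq2RS$. The slow lines trace a closed null subset of $\Tt^d$ that does not depend on $S$. Fix disjoint closed cubes $Q_0,Q_1,\dots,Q_k,Q_*\subset(0,1)^d$ that miss this set.

\paragraph{Inner tubes.} The \emph{clock} is a point that runs uniformly, with period $1$, around a circle in the interior of $Q_0$.

Let $\omega(x)=T\beta(x_1)\chi(x_2,\dots,x_d)\mathbf e_1$ be a smooth field supported inside $Q_*$, extended periodically. Here $\int\beta=1$, and $\chi=1$ near the axis of $Q_*$. The form $\omega\cdot dx$ is closed near this axis and outside $Q_*$.

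For $b=(j,e,\pm)$, with $1\leq j\leq k$ and $e\in E$, choose pairwise disjoint closed slabs $Q_b\subset Q_j$ that are thin in $x_1$ and of full width in the other directions. Choose similarly pairwise disjoint slabs $Q'_b\subset Q_j$ that are thin in $x_2$. Join the center of $Q_b$ to the center of $Q'_b+e$ by a smooth path with the following properties: it avoids $Q_0+\ZZ^d$, and it meets $Q_*+\ZZ^d$ only in one passage along the axis, in the direction $\pm\mathbf e_1$.

We move $Q_b$ onto $Q'_b+e$ by diagonal affine maps. During $[0,\frac13]$, it shrinks to a tiny cube. During $[\frac13,\frac23]$, this cube follows the path. During $[\frac23,1]$, it expands. The motion is at rest near the endpoints of these intervals. All speeds, including that of the clock, are bounded by a constant $V$ that is independent of the size of the tiny cube and stable under $C^1$-small changes of the paths.

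Now fix an integer $S\geq16\sqrt d\,(V+4)$. Since $d\geq2$, after a $C^1$-small change of the paths the moving centers never collide in $\Tt^d$ with each other or with a slow line. If the cubes are small enough, the same holds for the moving boxes, and these meet the support of $\omega$ only where $\chi=1$. Using cutoffs, we obtain a smooth vector field $X(t,x)$ on $(\RR/\ZZ)\times\Tt^d$ that generates these motions and that of the clock.

The moving boxes, repeated with period $1$, and the clock are the \emph{inner tubes}. The union of the boxes with index $j$ is the \emph{network} $j$. The networks, the clock and the union of the slow lines are disjoint compact subsets of $(\RR/\ZZ)\times\Tt^d$.

Given $j$ and a two-sided sequence $(e_n,\pm_n)$, some orbit of $X$ occupies the tube $(j,e_n,\pm_n)$ during $[n,n+1)$ for every $n$. Indeed, nested intervals determine its coordinate $x_1$ at time $0$ from the future symbols and $x_2$ from the past ones. We take the other coordinates at the center of $Q_j$. This orbit depends continuously on the sequence.

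A \emph{tube} is an inner tube or a line. Each tube $b$ has a jump $e_b$ and a cost $q_b$:
\[
(e_b,q_b)=\begin{cases}(e,\pm T)&\text{for }b=(j,e,\pm),\\ (0,0)&\text{for the clock},\\ (e,q_e)&\text{for the line }e,\end{cases}
\qquad q_e=\frac\Lambda2(|e|^2-S^2)+(S+2)R_0 .
\]
The large constant $\Lambda$ is chosen last.

\paragraph{Prices.} Put $\phi_\infty(a)=\max_{e\in E_\infty}(a\cdot e-q_e)$ and $v_a=a/\Lambda$. The maximizers are the points of $E_\infty$ nearest to $v_a$, so they lie within $S\sqrt d$ of $v_a$. We always have $\phi_\infty(a)\geq S|a|_\infty-(S+2)R_0$. For large $\Lambda$, equality holds when $|a|_\infty<R_0$, and there $\phi_\infty<-2R_0\leq\phi_B$. Hence the set $\{\phi_\infty>\phi_B\}$ of \emph{outer} labels does not depend on $B$, and it misses $O\cup A_0$.

Set $\tau_B(e)=q_e$ for $e\in E_\infty$, and define the \emph{price}
\[
\pi_B(a,e)=\max\{\phi_B(a),\phi_\infty(a)\}+\tau_B(e)-a\cdot e\ \geq0,\qquad e\in E\cup E_\infty .
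\]
By the choice of $S$, there is $R_1\geq\sqrt d\,R_0$, independent of $\Lambda$ and $B$, such that
\begin{equation}\label{eq:p1}
\pi_B(a,e)\geq\tfrac12\phi_\infty(a)\geq4\big((V+4)|a|+V\|\omega\|_\infty+T\big)\qquad(e\in E,\ |a|>R_1).
\end{equation}

Fix a label $a$. Put $D_b=|e-v_a|$ for the line $e$, and $D_b=|v_a|$ for an inner tube. A tube is \emph{near} if $D_b\leq RS$, and \emph{far} otherwise. A line is \emph{cheap} if $D_b\leq2\sqrt d\,S$, and the inner tubes are \emph{cheap} if $|a|\leq R_1$. We take $\Lambda\geq R_1$, so cheap tubes are near. Near lines stay uniformly apart. If the inner tubes are near, then all near lines are slow.

Completing the square gives $\pi_B(a,e)\geq\frac\Lambda2(|e-v_a|^2-dS^2)$ for lines, and $\phi_\infty(a)\geq\frac\Lambda2(|v_a|^2-dS^2)$ for large $\Lambda$. With \eqref{eq:p1}, this yields
\begin{equation}\label{eq:p2}
\pi_B(a,e_b)\geq\tfrac\Lambda8D_b^2\ \text{ if $b$ is far},\qquad \pi_B(a,e_b)\geq C^{-1}(1+D_b^2)\ \text{ if $b$ is not cheap}.
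\end{equation}
Constants $C$ may depend on all the parameters above, but not on $a$, $b$ or $B$.

\subsection{The reference motion}

Choose a sequence $(B_n)_{n\in\ZZ}$ in which each element of $\mathcal B$ occurs with bounded gaps. For example, enumerate $\mathcal B$ by the $2$-adic valuation of $n\neq0$. Take independent random variables on $I$: a label $a^*$ with law $\rho$, an index $j^*$ uniform on $\{1,\dots,k\}$, and $s^*$ uniform on $[0,1]$. Define a curve $\tx^*:\RR\to\HH$, with $\tx^*(0)\in[0,1]^d$, as follows.
\begin{itemize}
\item If $a^*$ is outer, the particle follows a line that attains $\phi_\infty(a^*)$.
\item If $a^*\in A_0$, it follows the clock.
\item Otherwise, it follows the orbit with tubes $(j^*,e_n,\pm_n)$. Here $e_n$ attains $\phi_{B_n}(a^*)$, and the sign is $+$ exactly when $s^*<s_n$.
\end{itemize}
Ties are broken by a fixed ordering. We choose $s_n\in[0,1]$ so that, during $[n,n+1)$,
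\begin{equation}\label{eq:bal}
\EE[\,q_b-a^*\cdot e_b\,;\ b\text{ inner}\,]=0 .
\end{equation}
This is possible because $|\EE[a^*\cdot e_b;\,b\text{ inner}]|\leq4\|c\|=T\rho(O)$, while the networks carry mass at least $\rho(O)$. Put $h=\EE[\,a^*\cdot e_b-q_b\,;\ b\text{ a line}\,]$.

A \emph{copy} is a curve $\ty:\RR\to\HH$ whose particle paths, modulo $\ZZ^d$, have the same law as those of $\tx^*$. The norms $\|\dot\ty\|$ and $\|\ddot\ty\|$ are uniformly bounded. Let $\KK$ be the set of all $(\ty(t),\dot\ty(t))$, where $\ty$ is a copy and $t\in\RR$. If $b=b(z)$ is the tube of the particle $z$ in $\ty$ at time $t\in[n,n+1)$, set
\begin{equation}\label{eq:Pi}
\Pi(\ty,t)=h+\int_I(q_b-a\cdot e_b)\,d\lambda_0=\int_I\pi_{B_n}(a,e_b)\,d\lambda_0 .
\end{equation}
Both expressions equal $\EE[a^*\cdot e_{b^*}]-\int a\cdot e_b$, where $b^*$ is the tube in $\tx^*$. For the first, use \eqref{eq:bal}. For the second, use $\pi_{B_n}(a^*,e_{b^*})=0$.

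Let $p_e$ be the mean of $a^*$ over the particles on the line $e$, or $p_e=\Lambda e$ if that line carries no mass. Then $|p_e-\Lambda e|\leq\Lambda S\sqrt d$. Choose a smooth function $l$ on $\Tt^d\times\RR^d$ such that
\[
l(x,v)=\omega(x)\cdot v\ \text{ if }|v|\leq V+1,\qquad l(x,v)=q_e+p_e\cdot(v-e)\ \text{ if }|v-e|\leq1,\ e\in E_\infty,
\]
and $l-\frac\Lambda2|v|^2$ is bounded in $C^2$. Cutoffs at unit scale achieve this, since $p_e-\Lambda e$ and $q_e-\frac\Lambda2|e|^2$ are bounded. Define
\[
L_0(M,N)=h+\int_Il(M,N)\,d\lambda_0 .
\]
The derivative of $L_0$ is Lipschitz. The choice of $p_e$ gives $h=\EE[p_e\cdot e-q_e;\text{ lines}]$, and therefore
\begin{equation}\label{eq:energy}
L_0(M,N)-\langle D_vL_0(M,N),N\rangle=0\qquad\text{on }\KK .
\end{equation}
The integral of $l$ along a tube over one period is $q_b$, and the integer part of the position advances by $e_b$. Hence \eqref{eq:bal} gives
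\begin{equation}\label{eq:ref}
\sup_n\Big|\int_0^n\big(L_0(\tx^*,\dot\tx^*)-\langle a^*,\dot\tx^*\rangle\big)\,dt\Big|<\infty .
\end{equation}

\subsection{Construction of the Lagrangian}

We first build a calibration for a single particle. For $t\in[0,1]$ and $x\in\RR^d$ close to the inner tube $b$, put
\[
w_{a,b}(t,x)=a\cdot(x-te_b)-f_b(t,x)+tq_b .
\]
Here $f_b$ is the primitive of $\omega$ continued along the tube. It is locally independent of $t$, and it equals $0$ near $t=0$ and $q_b$ near $t=1$. At $t=0$ and at $t=1$, we have $w_{a,b}=a\cdot\{x\}$, where $\{x\}$ is the fractional part.

Let $w^0_a(x)$ be $a\cdot\{x\}$ times a cutoff that equals $1$ near $Q_0,\dots,Q_k$ and vanishes near the slow lines and near $\partial[0,1]^d$. Set $w_a^{\rm in}=w^0_a+\sum_b\chi_b(w_{a,b}-w_a^0)$, where the $\chi_b$ are cutoffs with small disjoint supports around the inner tubes. This function is smooth on $[0,1]\times\Tt^d$ and takes the same values at $t=0$ and $t=1$. We extend it periodically in $t$. Below, $\partial_t$ is the right derivative.

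Fix a small $\eta>0$, independent of $\Lambda$, such that:
\begin{itemize}
\item $w_a^{\rm in}=w_{a,b}$ within $2\eta$ of the tube $b$, and $w_a^{\rm in}=0$ within $2\eta$ of the slow lines;
\item lines with $|e-e'|\leq2RS$ stay more than $4\eta$ apart;
\item the networks, the clock and the union of the slow lines are more than $4\eta$ apart.
\end{itemize}
Let $\psi:\Tt^d\to\RR^d$ be smooth, with $\psi(x)=x$ for $|x|\leq\eta$, $\psi(x)=0$ for $|x|\geq2\eta$, and $|D\psi|\leq5$. Define
\[
w_a(t,x)=1_{\{|a|\leq R_1\}}\,w^{\rm in}_a(t,x)+\sum_{e\text{ cheap line}}(a-p_e)\cdot\psi(x-\xi_e(t)).
\]
The terms of the sum have disjoint supports, and $|a-p_e|\leq3\sqrt d\,\Lambda S$ in each of them. So $|w_a|+|Dw_a|\leq C$ and $|\partial_tw_a|\leq C(1+|a|)$. More precisely,
\begin{equation}\label{eq:dw}
|\partial_tw_a+Dw_a\cdot v|\leq15\sqrt d\,\Lambda S\big(|v-v_a|+2\sqrt d\,S\big)+C_1(1+|v-v_a|),
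\end{equation}
where $C_1$ does not depend on $\Lambda$.

\begin{lemma}\label{lem:one}
Let $\Lambda$ be large. Let $(x_0,v_0)$ be the position and velocity of a point of the tube $b$ at time $t\in[0,1)$. Let $(x,v)$ be at distance $\delta$ from $(x_0,v_0)$. Then, for all $a$ and $B$,
\[
l(x,v)-a\cdot v+\partial_tw_a(t,x)+Dw_a(t,x)\cdot v\geq q_b-a\cdot e_b-\tfrac12\pi_B(a,e_b)-C\delta^2 .
\]
\end{lemma}
\begin{proof}
Put $\pi=\pi_B(a,e_b)$. The left side minus $(q_b-a\cdot e_b)$ equals $F_1+F_2+F_3$, where
\[
F_1=l(x_0,v_0)-a\cdot v_0-q_b+a\cdot e_b,\qquad F_2=l(x,v)-l(x_0,v_0)-a\cdot(v-v_0),
\]
and $F_3=\partial_tw_a+Dw_a\cdot v$. For a line, $F_1=0$. For an inner tube, $|F_1|\leq(V+4)|a|+V\|\omega\|_\infty+T$. Since $|v_0-v_a|\leq D_b+S$, we also have $|F_2|\leq C(1+D_b)\delta+C\delta^2$.

If $b$ is near and $\delta>\eta$, all three terms are $O(\delta^2)$. If $b$ is cheap and $\delta\leq\eta$, the explicit formulas for $l$ and $w_a$ give $F_1+F_2+F_3=0$.

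In the remaining cases, $b$ is not cheap, so $|F_1|\leq\pi/4$ by \eqref{eq:p1}. If $b$ is near and $\delta\leq\eta$, then $F_3=0$ by the separation properties. If $b$ is far, then \eqref{eq:dw} and \eqref{eq:p2} give
\[
|F_3|\leq30\sqrt d\,\Lambda SD_b+3C_1D_b+C\delta\leq\Big(\frac{240\sqrt d}R+\frac{24C_1}\Lambda\Big)\pi+C\delta\leq\frac\pi8+C\delta .
\]
Finally, by \eqref{eq:p2}, the terms $C(1+D_b)\delta$ add up to at most $\pi/8+C\delta^2$.
\end{proof}

Our Lagrangian must be autonomous, so we read the time from the configuration. Let $\varphi:\Tt^d\to\RR^2$ be smooth, supported in $Q_0$, and equal to $(\cos2\pi t,\sin2\pi t)$ at the position of the clock at time $t$. Put $Z(M)=\int_I\varphi(M)$. The curve $\Phi(t)=Z(\ty(t))$ is the same for all copies.

Besides the clock, only lines that are not slow enter $Q_0$. They satisfy $\EE[|e|;\,|e|>2RS]\leq2\|c\|/\Lambda$ and $\EE|e|^2<\infty$. So $\Phi$ is $1$-periodic and $C^2$, and for large $\Lambda$ it is $C^1$-close to $\rho(A_0)(\cos2\pi t,\sin2\pi t)$. We now fix $\Lambda$. The argument of $\Phi$ is then a diffeomorphism of the circle. Hence there is a $C^2$ map $\Theta:\RR^2\setminus\{0\}\to\RR/\ZZ$ with $\Theta(\Phi(t))=t$. Put $\vartheta=\Theta\circ Z$.

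The near tubes are separated as described above. So we can choose vector fields $X_a(t,x)$, Borel in $a$, that agree with the velocity on every near tube and satisfy $|X_a-v_a|+|DX_a|\leq C$ and $|\partial_tX_a|\leq C(1+|a|)$. Let $\chi_0\in C_c^\infty(\RR^2\setminus\{0\})$ equal $1$ near the curve $\Phi$, and define
\[
W(M)=\chi_0(Z(M))\int_Iw_a(\vartheta(M),M)\,d\lambda_0,\qquad \mathbf X(M)=\chi_0(Z(M))\,X_a(\vartheta(M),M),
\]
\[
\Pp(M)=\inf\{\|M-\ty(t)\|^2+\Pi(\ty,t):\ \ty\text{ a copy},\ t\in\RR\}.
\]
The maps $W$, $\mathbf X$ and $\sqrt\Pp$ are bounded and Lipschitz. Let $\nabla W$ be given by the chain rule, with right derivatives in $t$. It is bounded, and $\frac d{ds}W(\tx)=\langle\nabla W(\tx),\dot\tx\rangle$ a.e.\ along every curve. The corner of $w_a$ at $t=0$ is harmless, because $\frac d{ds}\vartheta(\tx)=0$ a.e.\ on $\{\vartheta(\tx)=0\}$.

In a copy, the number $D_b$ of a particle does not change with time. So \eqref{eq:p2} gives
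\begin{equation}\label{eq:approx}
\|\dot\ty(t')-\mathbf X(\ty(t'))\|^2\leq C\,\Pi(\ty,t)\qquad\text{for all }t,t'.
\end{equation}

\begin{proposition}\label{pr:L}
There are $\gamma>0$ and an admissible $L$ such that $\bar H(c)\geq0$ and
\begin{equation}\label{eq:key}
L_c(M,N)+\langle\nabla W(M),N\rangle\geq2\gamma\big(\|N-\mathbf X(M)\|^2+\Pp(M)\big).
\end{equation}
\end{proposition}
\begin{proof}
We first show that, for every $\delta>\dist((M,N),\KK)$,
\begin{equation}\label{eq:key0}
L_0(M,N)+\langle c+\nabla W(M),N\rangle+C\delta^2\geq2\gamma\big(\|N-\mathbf X(M)\|^2+\Pp(M)\big).
\end{equation}
All the other terms are $O(1+\|N\|^2)=O(1+\delta^2)$, so we only need to consider small $\delta$.

Choose a copy $\ty$ and $t$ with $(\ty(t),\dot\ty(t))$ within $\delta$ of $(M,N)$. Then $\chi_0=1$ near $Z(M)$. After changing $t$ by $O(\delta)$, we may assume that $\vartheta(M)=t$ modulo $1$. Since $\vartheta(\ty(s))=s$ for all $s$, we have $\sigma:=\langle\nabla\vartheta(M),N\rangle=1+O(\delta)$. Put $N'=N/\sigma$. Then $(M,N')$ is within $C\delta$ of $(\ty(t),\dot\ty(t))$, and
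\[
\langle\nabla W(M),N'\rangle=\int_I\big(\partial_tw_a(t,M)+Dw_a(t,M)\cdot N'\big)\,d\lambda_0 .
\]
Integrating Lemma \ref{lem:one} and using both expressions in \eqref{eq:Pi}, we get
\[
L_0(M,N')+\langle c+\nabla W(M),N'\rangle\geq\tfrac12\Pi(\ty,t)-C\delta^2 .
\]
By \eqref{eq:energy}, the derivative of $s\mapsto sL_0(M,N/s)$ is $O(\delta)$ between $1$ and $\sigma$. So $L_0(M,N)=\sigma L_0(M,N')+O(\delta^2)$. Multiplying the last inequality by $\sigma\geq\frac12$ gives
\[
L_0(M,N)+\langle c+\nabla W(M),N\rangle\geq\tfrac14\Pi(\ty,t)-C\delta^2 .
\]
By \eqref{eq:approx}, $\|N-\mathbf X(M)\|^2+\Pp(M)\leq C(\delta^2+\Pi(\ty,t))$. This proves \eqref{eq:key0}.

Apply Lemma \ref{lem:insert} with $f=2\gamma(\|N-\mathbf X\|^2+\Pp)-\langle c+\nabla W,N\rangle$. We obtain an admissible $L$ that satisfies \eqref{eq:key} and $L\leq L_0$ on $\KK$. By \eqref{eq:ref} and Proposition \ref{pr:basic}, $\bar H(c)=\bar H(-a^*)\geq0$.
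\end{proof}

\subsection{Proofs of the negative statements}

\begin{proof}[Proof that a) implies b) in Theorem \ref{th:cell}]
Let $L$ be as in Proposition \ref{pr:L}, and suppose that \eqref{eq:cell} has a solution. Lemma \ref{lem:visc} and Proposition \ref{pr:opt} give a calibrated curve $\tx$ on $[0,\infty)$ with bounded speed. Since $\bar H(c)\geq0$, the integrals $\int_0^sL_c(\tx,\dot\tx)$ are bounded above. By \eqref{eq:key},
\begin{equation}\label{eq:finite}
\int_0^\infty\big(\|\dot\tx-\mathbf X(\tx)\|^2+\Pp(\tx)\big)\,ds<\infty .
\end{equation}
Since $s\mapsto\sqrt{\Pp(\tx(s))}$ is Lipschitz, $\Pp(\tx(s))\to0$.

\emph{Step 1: the division among the networks stabilizes.} Choose smooth functions $\varsigma_j:(\RR/\ZZ)\times\Tt^d\to[0,1]$ that equal $1$ within $\eta$ of the network $j$ and vanish beyond $2\eta$. Put $I_0=\{a\in O\}$. For large $s$, define
\[
\sigma_j(s)=1_{I_0}\,\varsigma_j(\vartheta(\tx(s)),\tx(s))\in L^1(I).
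\]
For labels in $O$, each near tube is an inner tube or a slow line.

Suppose that $\theta=\|\tx(s)-\ty(t)\|^2+\Pi(\ty,t)$ is small. Then $\vartheta(\tx(s))$ is within $\eta/3$ of $t$. By \eqref{eq:p2} and Chebyshev's inequality, outside a subset of $I_0$ of measure $C\theta$, the particle lies in a near tube in $\ty$ and $|\tx(s)-\ty(t)|<\eta/3$. For such a particle, $\varsigma_j$ is locally constant, and $\sigma_j(s)$ is the indicator that the particle belongs to the network $j$ in $\ty$.

Now $\mathbf X$ is uniformly bounded on $I_0$, so $|\dot\tx|\leq C+|\dot\tx-\mathbf X(\tx)|^2$ there. Also, $\frac d{ds}\vartheta(\tx)$ is bounded. Taking the infimum over $(\ty,t)$, we obtain
\[
\|\dot\sigma_j(s)\|_{L^1}\leq C\big(\Pp(\tx(s))+\|\dot\tx(s)-\mathbf X(\tx(s))\|^2\big).
\]
By \eqref{eq:finite}, $\sigma_j(s)$ converges in $L^1$. The limits are the indicators of disjoint sets $I_1,\dots,I_k\subset I_0$.

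\emph{Step 2: every box is divided equally.} Fix $B\in\mathcal B$. Choose $s_n\to\infty$ and $(\ty_n,t_n)$ with $\|\tx(s_n)-\ty_n(t_n)\|^2+\Pi(\ty_n,t_n)\to0$. The box $B$ occurs with bounded gaps. So there are bounded $r_n\geq0$ such that $t'_n=t_n+r_n$ lies in $\ZZ+\frac12$ and $B_{\lfloor t'_n\rfloor}=B$. Put $s_n'=s_n+r_n$. By \eqref{eq:approx}, \eqref{eq:finite} and Gronwall's lemma,
\[
\ty_n(t'_n)-\tx(s'_n)\to0,\qquad \dot\ty_n(t'_n)-\mathbf X(\tx(s'_n))\to0 .
\]

We claim that $\Pi(\ty_n,t'_n)\to0$. Since $\Pp(\tx(s_n'))\to0$, there are $(\tilde\ty_n,\tilde t_n)$ with $\Pi(\tilde\ty_n,\tilde t_n)\to0$ that satisfy the same two limits. Applying $\vartheta$ shows that $\tilde t_n-t_n'\to0$ modulo $1$. Near half-integer times, distinct tubes are uniformly separated in position-velocity space. So the two copies assign the same tube to all particles outside sets whose measure tends to $0$. The functions $q_b-a\cdot e_b$ are uniformly integrable over all copies and times. The first expression in \eqref{eq:Pi} now proves the claim.

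If $a\notin B$, then $\pi_B(a,-e_0)>0$. If $a$ is interior to $B$, then $\inf_{e\neq-e_0}\pi_B(a,e)>0$. Moreover, $\rho(\partial B)=0$. By the second expression in \eqref{eq:Pi}, the set where $\ty_n$ has jump $-e_0$ at time $t_n'$ therefore converges in measure to $\{a\in B\}$. By the definition of $\tx^*$, the part of this set in the network $j$ has measure $\rho(B)/k$. With Step 1, we conclude that
\[
\lambda_0(I_j\cap\{a\in B\})=\rho(B)/k\qquad(B\in\mathcal B,\ 1\leq j\leq k).
\]

It follows that $\lambda^a(I_j)=1/k$ for every $j$ and $\rho$-a.e.\ $a\in O$. Then $\lambda^a$ has no atom of mass greater than $1/k$. This contradicts \eqref{eq:atom}, because $\rho(O\cap\Delta)>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:conv}]
Let $d\geq2$, and suppose that the law of $c$ is not purely atomic. Then some $\tilde c$ with the same law is injective on a set of positive measure. We take $\tilde c=c$ unless $c$ is nowhere injective. Let $L$ be a Lagrangian with no solution for the class $\tilde c$.

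By Lemma \ref{lem:real}, every law $[M,\tilde c]$ has the form $[M',c]$. So uniform convergence of $u_{\eps_n}$ for $c$ would imply uniform convergence for $\tilde c$, and the limit would be a solution. The same applies to $V_\eps-\inf V_\eps=u_\eps-\inf u_\eps$, because $\inf u_\eps$ is bounded.
\end{proof}

\section{Calibrated curves from a given configuration}\label{s:start}

In this section, $c\in\RR^d$. Theorem \ref{th:start} is a counterpart of Gigli's characterization \cite{Gi} of the measures for which all quadratic optimal plans are maps. As in that work, we use the theorem of Zaj\'\i\v cek \cite{Z}: the non-differentiability set of a finite convex function on $\RR^d$ is covered by countably many d.c.\ hypersurfaces.

\subsection{Flexible configurations}

\begin{proof}[Proof that a) implies b) and c) in Theorem \ref{th:start}]
Let $u$ be $u_\eps$ or a rearrangement-invariant solution. Take differentiability points $M_n\to M$. By Lemma \ref{lem:sc}, a subsequence of $[M_n,\nabla u(M_n)]$ converges to a compactly supported law $\pi$. By Proposition \ref{pr:opt}, \eqref{eq:W2} and continuity, every $(M',P')$ with $[M',P']=\pi$ is optimal. It suffices to find such a pair with $M'=M$.

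Let $\Gamma=\{(x,p)\in\RR^d\times\RR^d:(\bar x,p)\in\operatorname{supp}\pi\}$, and take points $(x_i,p_i)\in\Gamma$, $i\in\ZZ/n\ZZ$. Fix any realization $(M',P')$ of $\pi$ and $\delta>0$. After an integer translation of $M'$, there are disjoint sets $A_i$, of equal positive measure, on which $(M',P')$ is within $\delta$ of $(x_i,p_i)$. Let $G\in\GG$ send $A_i$ onto $A_{i+1}$ and fix all other points. We have $P'\in D^+u(M')$ and $u(M'\circ G)=u(M')$. Apply \eqref{eq:sc} with $h=M'\circ G-M'$, divide by $\lambda_0(A_1)$, and let $\delta\to0$. This gives
\[
\sum_i\big(p_i\cdot(x_{i+1}-x_i)+\kappa|x_{i+1}-x_i|^2\big)\geq0,\quad\text{that is,}\quad\sum_i(2\kappa x_i-p_i)\cdot(x_{i+1}-x_i)\leq0 .
\]
So $\{(x,2\kappa x-p):(x,p)\in\Gamma\}$ is cyclically monotone. By Rockafellar's theorem \cite[Theorem 24.8]{R}, it lies in the subdifferential of a proper convex function. The domain of that function contains a translate of $\ZZ^d$, so it is all of $\RR^d$.

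Let $B\subset\Tt^d$ be the $F_\sigma$ set over which $\operatorname{supp}\pi$ has more than one point. By Zaj\'\i\v cek's theorem, its preimage in $\RR^d$ is covered by countably many d.c.\ hypersurfaces. Since $M$ is flexible, $\bar M$ is nowhere injective on $\bar M^{-1}(B)$. Lemma \ref{lem:real} gives $P$ with $[M,P]=\pi$.
\end{proof}

\subsection{Configurations that are not flexible}

We start with an observation. Suppose that $\ell(M,N)\geq F(M)\geq0$, where $F$ is a continuous function of $[M]$ that vanishes only at one law $\nu$. Let $U$ be a rearrangement-invariant solution, normalized by $U(\nu)=0$. If $\Aa_0(\ty)<\infty$, then $[\ty(t_n)]\to\nu$ for some $t_n\to\infty$, and so $U(\ty(0))\leq\Aa_0(\ty)$. A calibrated curve has finite action and gives equality. Hence
\begin{equation}\label{eq:minlaw}
\text{a calibrated curve $\tx$ minimizes $\Aa_\eps$ among all curves $\ty$ with }[\ty(0)]=[\tx(0)]
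\end{equation}
for $\eps=0$. For $\eps>0$, the same holds for the minimizers of \eqref{eq:disc}, by Proposition \ref{pr:basic}.

\begin{proof}[Proof that each of b) and c) implies a) in Theorem \ref{th:start}]
Suppose that $M$ maps a set $A$ of positive measure injectively into $\Sigma=\{x_d=f(x')-g(x')\}$, where $f$ and $g$ are convex and $(x',x_d)$ are orthonormal coordinates. We may assume that $M(A)$ lies in a ball of radius $1/8$.

\emph{Step 1: a geodesic that cannot start at $M$.} This step follows the idea of \cite{Gi}. The convex function $\max\{x_d+g(x'),f(x')\}$ is not differentiable on $\Sigma$. Multiply it by a small positive constant and by a smooth non-negative cutoff that equals $1$ near the ball, and extend periodically. We obtain a periodic $\phi$ such that $\phi+\frac14|x|^2$ is convex and $\phi$ is not differentiable on $M(A)$.

Choose $(M',Y')$ with $[M']=[M]$ as follows. Given $\bar M'=x$, the vector $Y'$ is uniform on the segment joining the lexicographically smallest and largest elements of $\partial\phi(x)$. Put
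\[
\pi=[M',Y'],\qquad \nu=[M'+Y'],\qquad D=\|Y'\|>0 .
\]
The conditional laws of $\pi$ over $\bar M(A)$ have no atoms. But $\bar M$ is injective on $A$. By Lemma \ref{lem:real} i), there is no $Y$ with $[M,Y]=\pi$.

Let $\phi^*(y)=\min_x\{\phi(x)+\frac12|y-x|^2\}$. The minimizer $x=R(y)$ is unique and is characterized by $y-x\in\partial\phi(x)$. If $[X]=[M]$ and $[X+Y]=\nu$, then
\[
\tfrac12\|Y\|^2\geq\int\phi^*\,d\nu-\int_I\phi(M)\,d\lambda_0,
\]
with equality exactly when $X=R(X+Y)$. The pair $(M',Y')$ gives equality. In any case of equality, $(\bar X,Y)$ is a fixed function of $\overline{X+Y}$. Thus $\|Y\|\geq D$, with equality only if $[X,Y]=\pi$.

Let $\mathcal N=\{X:[X]=\nu\}$ and $r(X)=\dist(X,\mathcal N)=W_2([X],\nu)$. Then $r(M)=D$ and $r(M'+tY')=(1-t)D$ for $t\in[0,1]$. We claim that
\begin{equation}\label{eq:stuck}
r(X)+\|X-M\|\leq D\quad\text{implies}\quad X=M .
\end{equation}
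Suppose that $s=\|X-M\|>0$. By gluing, there is $(M_1,X_1,X_2)$ such that $(M_1,X_1)$ has the law of $(M,X)$, $X_2\in\mathcal N$ and $\|X_2-X_1\|=r(X)$. Then $\|X_2-M_1\|\leq D$. So $[M_1,X_2-M_1]=\pi$, and equality holds in the triangle inequality. This gives $[M,\frac Ds(X-M)]=\pi$, which is impossible.

\emph{Step 2: the potential.} For a non-empty set $\mathcal S\subset\HH$, consider the Lasry-Lions regularization \cite{LL}
\[
\Psi_{\mathcal S}(X)=\sup_Y\{\dist(Y,\mathcal S)^2-2\|X-Y\|^2\}.
\]
It lies between $\dist(\cdot,\mathcal S)^2$ and $2\dist(\cdot,\mathcal S)^2$, and it is semiconvex. It is also semiconcave, because $\Psi_{\mathcal S}(X)-2\|X\|^2$ is the supremum over $Y$ of the jointly concave function $\dist(Y,\mathcal S)^2-\|Y\|^2-\|Y-2X\|^2$.

Let $\chi$ be smooth, concave and non-decreasing on $[0,\infty)$, with $\chi(0)=0$ and $\chi=\eps e^\eps D^2$ on $[D^2/8,\infty)$. Let $\Gamma$ be the set of $X$ with $[X]=[M'+tY']$ for some $t\in[0,1]$. Then $\chi(\Psi_{\mathcal N}/2)\leq\chi(r^2)$, with equality on $\Gamma$. Indeed, for $t\geq\frac12$, the choice $Y=M'+(2t-1)Y'$ shows that $\Psi_{\mathcal N}=2r^2$. For $t\leq\frac12$, both arguments of $\chi$ are at least $D^2/8$.

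The difference $\chi(r^2)-\chi(\Psi_{\mathcal N}/2)$ is non-negative, semiconcave and zero on $\Gamma$. So it is at most $C\dist(\cdot,\Gamma)^2$. Therefore
\[
F=\chi(\Psi_{\mathcal N}/2)+C\Psi_\Gamma\quad\text{satisfies}\quad F\geq\chi(r^2),\ \text{with equality on }\Gamma .
\]
The function $F$ is periodic and rearrangement invariant, and its derivative is Lipschitz. So $L=\frac12\|N-c\|^2+F(M)$ is admissible, and $\ell=\frac12\|N\|^2+F(M)$.

\emph{Step 3: there is no minimizer.} Let $\tx$ start at $M$ and satisfy \eqref{eq:minlaw}, with discount $\eps$ or $0$. Put $\varrho(t)=\min_{s\leq t}r(\tx(s))$. The curve $\ty=M'+(1-\varrho/D)Y'$ lies in $\Gamma$ and satisfies
\[
\|\dot\ty\|=-\dot\varrho\leq\|\dot\tx\|,\qquad F(\ty)=\chi(\varrho^2)\leq F(\tx).
\]
Minimality forces $\|\dot\tx\|=-\dot\varrho$ a.e., and so $\|\tx(s)-M\|\leq D-\varrho(s)$. Apply \eqref{eq:stuck} at a time $s\leq t$ where $r(\tx(s))=\varrho(t)$. We get $\varrho\equiv D$, and hence $\tx\equiv M$.

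For discount $0$, this curve has infinite action. For discount $\eps$, its action exceeds that of $M'+\min(t,1)Y'$ by at least $\chi(D^2)e^{-\eps}/\eps-D^2/2>0$. Both cases are impossible, so b) and c) fail.
\end{proof}

\begin{remark}\label{rem:pair}
For $d\geq2$, a single Vlasov Lagrangian with an analytic pair potential lacks calibrated curves for all $c\in\RR^d$. Take $L=\frac12\|N\|^2+F(M)$, where
\[
F(M)=\sum_{n\in\ZZ^d\setminus\{0\}}e^{-|n|^2}\Big|\int_Ie^{2\pi i\,n\cdot M}\,d\lambda_0\Big|^2 .
\]
Then $\ell=\frac12\|N+c\|^2+F$. Let $M=(M^\flat,0)$, where $M^\flat:I\to[0,1)^{d-1}$ is an isomorphism of measure spaces. Suppose that a rearrangement-invariant solution calibrates a curve $\tx$ from $M$. Since $F$ is invariant under constant translations, \eqref{eq:minlaw} shows that $\ty=\tx+tc$ minimizes $\int_0^\infty(\frac12\|\dot\ty\|^2+F(\ty))$ for its initial law, and this integral is finite.

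Compare $\ty$ with a curve whose last component has the same path law, and whose other components are constant in time, uniform, and independent of the last one. This removes their kinetic energy and all modes with $(n_1,\dots,n_{d-1})\neq0$, and it changes nothing else. So these terms already vanish for $\ty$. Then $e^{2\pi i\ty_d(t)}$ is orthogonal to all non-trivial characters of $M^\flat$, so it is constant on $I$. Thus $F(\ty(t))\geq e^{-1}$ for all $t$, a contradiction.
\end{remark}

\end{document}
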